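\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ih}{\hat{\imath}}
\newcommand{\tO}{\tilde O}

\begin{document}

\title{Eigenvector Preferential Attachment Networks\\ When the Dandelion Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the growing network in which each new node links to $m$ old nodes chosen in proportion to their eigenvector centrality. Simulations at small $m$, and proofs for $m=1$, show that it is a dandelion, organized around one super-hub and far from the Barab\'asi-Albert (BA) network. We prove that for large $m$ the model passes through both structures, and that the change occurs at size $N=m^3$ up to logarithmic factors. Below this size the degrees obey the BA law, the centrality is proportional to the degree, and the ratio of the largest degree to the squared leading eigenvalue tends to zero. Above it this ratio tends to one and the centrality is localized on hubs. We also prove that a single permanent super-hub, of degree asymptotic to $(9mN/10)^{2/3}$, is selected within a time polynomial in $m$. No mean-field approximation is made.
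\end{abstract}

\maketitle

\section{Introduction}

Growth and preferential attachment are the standard explanation for the broad degree distributions of real networks. In the Barab\'asi-Albert (BA) model~\cite{BA} each arriving node sends $m$ links, and it picks a node $i$ of degree $k_i$ with probability
\begin{equation}
\Pi^{(\mathrm{BA})}(i)=\frac{k_i}{\sum_jk_j}.
\end{equation}
In a network of $N$ nodes the $i$th node then has degree about $m\sqrt{N/i}$, which gives the scale-free (SF) law $p(k)\simeq 2m^2/k^3$~\cite{BAJ}. This law is sensitive to the attachment rule. A superlinear power of the degree produces a dominant node~\cite{KR}, although only after a pre-asymptotic regime whose length depends on the mean degree~\cite{KK}.

Adami, Ebadi and Nattagh-Najafi~\cite{AEN} replaced the degree by the eigenvector centrality. Their simulations show a \textit{dandelion}, a non-SF network built around one super-hub. A mean-field argument with a fitted exponent gives this hub a degree of order $N^{2/3}$. They also noticed that the hub takes longer to separate when $m>1$. Dey~\cite{Dey} recently made the picture rigorous for trees ($m=1$), where almost surely one hub persists and its degree is asymptotic to $(9N/10)^{2/3}$. That work announces a later treatment of $m\ge2$. A limit $N\to\infty$ at fixed $m$, however, does not say at which size the dandelion appears or what precedes it.

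Static networks offer a hint. Their leading eigenvector is spread out while the collective eigenvalue $\langle k^2\rangle/\langle k\rangle$ exceeds $\sqrt{k_{\max}}$, and it localizes on a hub in the opposite case~\cite{CLV,MZN}. A crossover of this kind was seen in BA spectra~\cite{Farkas}, and the mean adjacency matrix of dense BA graphs has a rank-one limit~\cite{MR}. In those models the eigenvector has no effect on the graph. Here it drives the growth, so its errors are fed back at every step.

In this study we control this feedback for all $N$ when $m$ is large. The eigenvector rule reproduces the BA degrees until $N$ is nearly $m^3$, and hubs take over just beyond that size. Section~\ref{sec:model} defines the model and Sec.~\ref{sec:res} states the result. Section~\ref{sec:dyn} gives the proof, with two lemmas left to the appendices. We end with a summary and the questions that remain open.

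\section{Model}\label{sec:model}

The network starts as a complete graph on $m+1$ nodes. Nodes are labeled in order of birth, and the time $t$ is their number. Let $A$ be the adjacency matrix, $\lambda$ its largest eigenvalue and $v$ the positive eigenvector with $\sum_iv_i^2=1$. Node $t+1$ draws independent samples from
\begin{equation}
\Pi(i)=\frac{v_i}{S},\qquad S=\sum_jv_j,
\end{equation}
discards repetitions, and links to the first $m$ different nodes. This is the rule of Ref.~\cite{AEN} with the sampling made explicit.

Let $b$ be the indicator vector of the chosen nodes, and let $\E$ denote expectation given the past. We write
\begin{gather*}
p=\E b,\quad \beta=\ip bv,\quad q=m/S,\quad x=\max_iv_i,\\
y=qx,\quad \theta=\sum_iv_i^3,\quad L=\lambda/m,\quad \ell=\ln m .
\end{gather*}
Time arguments are omitted when clear, and $\Delta$ denotes the change in one step. Unmarked norms are Euclidean or operator norms. The letters $C,c$ denote positive absolute constants that may change, and $m$ is always large.

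From $\|A\|=\lambda$ and the eigenvalue equation,
\begin{equation}\label{basic}
k_i\le\lambda^2,\quad \lambda S=\ip kv,\quad (1+\lambda)x\le S\le\sqrt t .
\end{equation}
In particular $y\le1/L$. The new links form a star, so $0\le\Delta\lambda\le\sqrt m$. Testing the new matrix on the span of $v$ and the new node gives $(\lambda+\Delta\lambda)\Delta\lambda\ge\beta^2$, whence
\begin{equation}\label{incr}
\Delta(\lambda^2)\ge(2-\sqrt m/\lambda)\beta^2 .
\end{equation}

\textbf{Lemma 1.} \textit{If $y\le0.71$, then for $i\ne j$}
\begin{gather}
(1-y/2)qv_i\le p_i\le qv_i/(1-y),\label{s1}\\
\E b_ib_j=q^2v_iv_j[1+O(y+1/m)],\label{s2}\\
\|p\|^2\le(1+2y^2)\,\E\beta^2,\quad \operatorname{Cov}(b)\preceq C\diag(p).\label{s3}
\end{gather}
\textit{If also $x/q\le\ell^{-4}$, then $\beta=qe^{O(y+1/\ell)}$ except with conditional probability $m^{-20}$.}

The proof is in Appendix~\ref{app:A}. Our other tool is Freedman's inequality, in scalar and matrix form~\cite{Freedman,Tropp}. Let $Y$ be a martingale of matrices of dimension at most $t$, with at most $t^2$ differences $D$, each of norm at most $r$. Let $\mathcal V$ be the larger of $\|\sum\E DD^T\|$ and $\|\sum\E D^TD\|$. A union bound over dyadic values of $\mathcal V$ gives
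\begin{equation}\label{freed}
\|Y\|\le C(\sqrt{\mathcal V\ln t}+r\ln t)
\end{equation}
except with probability $t^{-10}$. We apply this to a fixed list of martingales, for every node and every time interval $[s,t]$. Each martingale is stopped when the hypotheses used to bound its differences first fail. All exceptional events in the paper together have probability less than $1/m$, and we work outside them.

\section{The network structure}\label{sec:res}

\subsection{Degree and eigenvector centralities}

Put $\ih=\max(i,m)$ and $\rho_i=(m/\ih)^{1/4}+1/\ell$.

\textbf{Theorem.} \textit{There are absolute constants $m_0,K,K'$ such that, for each $m\ge m_0$, the following hold for all $N$ simultaneously with probability at least $1-1/m$.}

\textit{(a) If $2m\le N\le m^3/\ell^K$, then for every node $i$}
\begin{gather}
k_i=m\sqrt{N/\ih}\;e^{O(\rho_i)},\quad
v_i=\sqrt{\frac{m}{2\lambda\ih}}\;e^{O(\rho_i)},\\
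\lambda=\frac m2\ln\frac Nm+O(m).
\end{gather}

\textit{(b) If $N\ge m^3\ell^8$ and $\omega=(m^3/N)^c$, then}
\begin{gather}
k_{\max}=\lambda^2[1+O(\omega)],\\
cN^{2/3}/\ell^2\le k_{\max}\le C(mN)^{2/3}.
\end{gather}
\textit{At most $Cm\ell^3$ nodes have degree above $\lambda^2/2$, and together they carry $\sum v_i^2=\frac12+O(\omega)$.}

\textit{(c) If $N\ge m^{K'}$, one node $h$, the same for all such $N$, has}
\begin{equation}
k_h=\Big(\frac{9mN}{10}\Big)^{2/3}[1+O(N^{-c})] .
\end{equation}
\textit{This node and the set of its neighbors each carry $\sum v_i^2=\frac12+O(N^{-c})$. Every other degree is at most $N^{1/3}(m\ln N)^C$.}

\subsection{Location of the crossover}

In regime (a), with $m$ and $N/m$ large, the fraction of nodes of degree above $am$ tends to $a^{-2}$ for each $a\ge1$. This is the BA distribution. Moreover $k_{\max}/\lambda^2\le C\sqrt{N/m^3}$. Taking $m=\lfloor N^\gamma\rfloor$, we obtain in probability
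\begin{equation}
\frac{k_{\max}}{\lambda^2}\longrightarrow
\begin{cases}0,& 1/3<\gamma<1,\\ 1,& 0<\gamma<1/3.\end{cases}
\end{equation}
The largest degree changes its behavior at the same point. It has the BA order $\sqrt{mN}$ for $\gamma>1/3$, and it exceeds that order by a power of $N$ for $\gamma<1/3$. The exponent is the one suggested by the static criterion, since $\sqrt{mN}$ meets $\lambda^2$ near $N=m^3$.

\section{Degree dynamics}\label{sec:dyn}

\subsection{The scale-free regime}

Put $t_0=\lceil7m/4\rceil$, $t_1=\lfloor m^3/\ell^K\rfloor$ and $u=\sqrt\lambda\,v$. We prove (a) by showing that each $u_i$ hardly moves after node $i$ is born.

At time $t_0$ the degrees sum to $5m^2/2+O(m)$. Hence $\lambda\ge10m/7-O(1)$, and $y\le0.71$ from then on. At that time any two nodes have at least $m/5$ common neighbors. Thus $\lambda^2v_i\ge mS/5\ge m\lambda x/5$, and $u_i(t_0)\asymp1$ for all $i$.

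Assume that at all times in $[t_0,t]$, where $t<t_1$,
\begin{equation}\label{H}
\ell^{-1}\le u_i\sqrt{\ih/m}\le\ell\quad\text{for all }i.
\end{equation}
We recover this at time $t+1$ with a constant in place of $\ell$. Under Eq.~\eqref{H}, the quantities $\lambda,v_i,S,q$ are within a factor $\ell^C$ of $m,\ih^{-1/2},\sqrt t,m/\sqrt t$. Therefore
\begin{equation}\label{small}
x/q\le\ell^{C-K/2},\qquad \sum_{t_0\le s<t}p_i(s)\le\ell^{C-K/2}m^2 .
\end{equation}
We fix $K$ large compared with these exponents $C$.

\textit{Spectral gap.} Form $\bar A$ from $A$ by replacing the links $b(s)$ of each node born after $t_0$ by their means $p(s)$. The lower triangle of $A-\bar A$ is a martingale with $r\le\sqrt{2m}$. By Eq.~\eqref{s3} it has $\mathcal V\le m+C\max_i\sum_sp_i(s)$. So $\|A-\bar A\|\le m/\ell$.

Next we bound the Frobenius norm of $\bar A$. Use Eq.~\eqref{s3} with $y\le m/\lambda$, replace $\E\beta^2$ by $\beta^2\le m$ through Eq.~\eqref{freed}, and apply Eq.~\eqref{incr}. Up to $O(\lambda^2/\ell)$ this gives
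\begin{align*}
\|\bar A\|_F^2&=\tfrac52m^2+2\sum_s\|p(s)\|^2\\
&\le\tfrac52m^2+\lambda^2-\lambda_{t_0}^2+4m^2\ln(\lambda/\lambda_{t_0})\\
&\le\lambda^2+3m(\lambda-m).
\end{align*}
The last line uses $\lambda_{t_0}\ge10m/7-O(1)$ and $\ln z\le z-1$. The top singular value of $\bar A$ is at least $\lambda-m/\ell$. By Weyl's inequality every eigenvalue $\mu\neq\lambda$ of $A$ therefore satisfies
\begin{equation}\label{gap}
\mu^2\le3m(\lambda-m)+O(\lambda^2/\ell)\le0.8\lambda^2 .
\end{equation}

Let $R=\sum_{j\ge0}\lambda^{-j-1}(A^j-\lambda^jvv^T)$, the inverse of $\lambda-A$ on $v^\perp$. Then $Rv=0$ and $\|R\|\le10/\lambda$. The sum $\sum_l|(A^j-\lambda^jvv^T)_{il}|v_l$ is at most $2\lambda^jv_i$. For $j\ge1$ it is also at most $(0.9\lambda)^{j-1}\sqrt t$, by Cauchy-Schwarz. Hence
\begin{equation}\label{mix}
\sum_l|R_{il}|v_l\le\frac{\tau v_i}{\lambda},\quad
\tau=C\ln\Big(2+\frac{\sqrt t}{\lambda\min_jv_j}\Big).
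\end{equation}

\textit{One step.} Write the new eigenvector as $(f,\sigma)$, where $\sigma$ is the entry of the new node and $\ip fv=1$. Let $\lambda'=\lambda+\Delta\lambda$, and let $R'$ be the inverse of $\lambda'-A$ on $v^\perp$. The eigenvalue equation gives exactly
\begin{equation*}
f=v+\sigma R'b,\quad \Delta\lambda=\sigma\beta,\quad
\sigma=\frac{\beta}{\lambda'-\ip b{R'b}} .
\end{equation*}
Thus $\sigma=(\beta/\lambda)[1+O(m^{-1/2})]$. By Lemma 1 we may assume $\beta\asymp q$, so that $\Delta\lambda\asymp q^2/\lambda$.

Both $\lambda'/\lambda$ and $\|f\|^2+\sigma^2$ equal $1+\sigma^2[1+O(m^{-1/2})]$. They therefore cancel in the normalization of $u$, up to $O(\sigma^2m^{-1/2})$. Since $\sigma^2\le\ell^C/t$ and $\|R'-R\|\le C\Delta\lambda/\lambda^2$, we find
\begin{gather}
\Delta\ln u_i=\xi_i+O\big(\ell^Cm^{-1/2}(|\xi_i|+1/t)\big),\\
\xi_i=\frac{\beta(Rb)_i}{\lambda v_i},\qquad|\xi_i|\le\ell^Cm^{-1/2}.\nonumber
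\end{gather}
On the excluded event of probability $m^{-20}$ we still have $|\xi_i|\le m$, so this event has a negligible effect on the means below.

Equation~\eqref{mix} gives $\E|\xi_i|\le C\tau q^2/\lambda^2\le\ell^C/t$. By Eq.~\eqref{freed}, $\sum_s|\xi_i|\le\ell^C$, and the martingale part of $\sum_s\xi_i$ is at most $\ell^Cm^{-1/4}$. For the drift, Eqs.~\eqref{s1} and \eqref{s2} give
\begin{equation*}
\E\beta b_j=q^2v_j[1+O(y+1/m+x/q)].
\end{equation*}
The main term is annihilated by $R$. Hence
\begin{equation*}
|\E\xi_i|\le C\tau(q/\lambda)^2(y+1/m+x/q).
\end{equation*}
By Eq.~\eqref{small}, the last two terms sum over time to at most $1/\ell$. Define
\begin{equation*}
\kappa_r=1+\sum_{t_0\le s<r}\tau_sy_sq_s^2/\lambda_s^2,\qquad w_i=u_i(i\vee t_0).
\end{equation*}
We have shown, up to time $t+1$, that
\begin{align}
u_i(r)&=w_i\exp O(\kappa_r-\kappa_{i\vee t_0}+1/\ell),\label{frozen}\\
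w_{r+1}&=\frac{m}{\|u(r)\|_1}\exp O(y_r+1/\ell).\label{birth}
\end{align}

\textit{Closing the induction.} For $W_r=\sum_{i\le r}w_i$ these equations give $\Delta(W_r^2)=me^{O(\kappa_r)}$. It follows that $u_i(r)=e^{O(\kappa_r)}\sqrt{m/\ih}$ and $\tau_r\le C[\kappa_r+\ln(r/m)]$. This yields two bounds on the growth of $\kappa$:
\begin{align}
\Delta\kappa_r&\le C[\kappa_r+\ln(r/m)]\,\Delta L_r/L_r^2,\label{k1}\\
\Delta\kappa_r&\le Ce^{C\kappa_r}\ln(r/m)\,m^{1/2}r^{-3/2}.\label{k2}
\end{align}
The first uses $y\le1/L$ and $\Delta\lambda\asymp q^2/\lambda$. The second uses the estimate for $u_i(r)$.

Now $\Delta(\lambda^2)\ge cq^2\ge cm^2/r$, so $L_r^2\ge c\ln(r/m)$. Since $\sum\Delta L/L^2\le C$, Gronwall's inequality in Eq.~\eqref{k1} gives
\begin{equation*}
\kappa_r\le C+C\int_1^\infty\frac{\min\{L^2,\ln(r/m)\}}{L^2}\,dL\le C\sqrt{\ln(r/m)}.
\end{equation*}
Inserted in Eq.~\eqref{k2}, this gives $\Delta\kappa_r\le C(m/r)^{1/4}/r$. So $\kappa$ is bounded and the induction closes.

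The exponents in Eqs.~\eqref{frozen} and \eqref{birth} are now $O(\rho_i)$ and $O(\rho_r)$. As $\sum_{i\le r}w_i\rho_i\le CW_r\rho_r$, we get $\Delta(W_r^2)=2m[1+O(\rho_r)]$. Consequently $u_i=\sqrt{m/2\ih}\,e^{O(\rho_i)}$, and $\lambda=\sum_iu_i^2$ has the stated form. Finally $p_i(r)=m\,e^{O(\rho_i)}/(2\sqrt{\ih r})$. Summing over $r$ and using Eq.~\eqref{freed} gives the degrees. This proves (a).

\subsection{Localization on hubs}

The gap can no longer be relied on, so we now work without it. Let $A_*,\lambda_*,v^*$ refer to time $t_1$, padded with zeros, and note that $\lambda_*\sim m\ell$. Write $A=A_*+B+B^T$, where the rows of $B$ are the vectors $b(s)$ with $s\ge t_1$. Put $\theta_*=m^{-1/2}\ell^{-3/2}$ and $\zeta=L^{-1/2}$. With sums over $t_1\le s<t$, define
\begin{gather*}
\Lambda=\sum q_s,\quad Q=\sum q_s^2,\quad \bar k=\sum q_sv(s),\\
Z=\lambda_*^2+2\sum q_s\theta_s,\quad X=\lambda_*^2\theta_*^{-2/3}+\sum q_s\theta_s^{1/3}.
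\end{gather*}
Minkowski's inequality gives $\|\bar k\|\le\Lambda$ and $\|\bar k\|_3\le X$. We call a time \textit{bulk} if $\ip v{A_*v}\ge0.7\lambda$. We prove by induction that, for an absolute $c_0>0$ and all $t\ge t_1$,
\begin{equation}\label{P}
\theta\ge c_0\theta_*,\quad\text{and}\quad S\theta\ge c_0\lambda\ \text{ at non-bulk times}.
\end{equation}
Assume this before time $t$.

\textit{Concentration.} Since $q_s\ge m/\sqrt s$, we have $Z\ge\sqrt t$. Use Eq.~\eqref{incr} with $\beta^2\ge\sum_ib_iv_i^2$, a quantity that lies in $[0,1]$. Equations~\eqref{s1} and \eqref{freed} give
\begin{equation*}
2\sum(1-1/L_s)q_s\theta_s\le\lambda^2-\lambda_*^2+C(\lambda\sqrt{\ln t}+\ln t).
\end{equation*}
It follows that $Z\le C\lambda^2$ and $\ln t\le C\ln\lambda$. The terms with $1/L_s$ then total at most $Cm\sum\Delta Z/\sqrt Z\le Cm\lambda$. The same argument applies to the degrees, using $k_i\le\lambda^2$ and $k_i(t_1)\le m^2$. We obtain
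\begin{gather}
Z\le(1+\zeta)\lambda^2,\qquad |k_i-\bar k_i|\le\zeta\lambda^2,\label{Z}\\
c\bar k_i-C\ln t\le k_i\le k_i(t_1)+m+2\bar k_i+C\ln t.\label{kk}
\end{gather}
In particular $\ip{\bar k}v\le C\lambda S$.

\textit{Bulk times.} At a bulk time $\lambda\le\lambda_*/0.7$. By Eq.~\eqref{gap}, the other eigenvalues of $A_*$ are $O(\lambda_*\ell^{-1/2})$, so $\ip v{v^*}^2\ge2/3$. Let $\phi$ be the unit vector that is uniform on the first $m$ nodes. Part (a) gives $\ip\phi{v^*}\ge c\ell^{-1/2}$. By positivity,
\begin{equation*}
\lambda^2\ip\phi v\ge\ip\phi{A_*^2v}\ge\lambda_*^2(c\ell^{-1/2}-C/\ell).
\end{equation*}
H\"older's inequality then gives $\theta\ge m^{-1/2}\ip\phi v^3\ge c\theta_*$. Hence $X\theta^{2/3}\ge c\lambda^2$ at bulk times.

Any two bulk eigenvectors have overlap at least $1/3$. Part (a) also gives $k(t_1)\ge cm\sqrt{t_1}\,v^*$ entrywise. Let $\Lambda^b$ be the part of $\Lambda$ that comes from bulk times. At a bulk time we thus have $\lambda S\ge c(m\sqrt{t_1}+\Lambda^b)$, that is,
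\begin{equation*}
q\le\frac{Cm\lambda_*}{m\sqrt{t_1}+\Lambda^b}.
\end{equation*}
Equation~\eqref{Z} at the last bulk time shows that $\Lambda^b\le C\lambda_*^2/\theta_*$. So the bulk times contribute at most $CKm\lambda_*\ln\ell$ to $Q$. At the other times Eq.~\eqref{P} gives $q^2\le Cmq\theta/\lambda$, and these terms sum to at most $Cm\lambda$. Hence $Q\le CKm\lambda\ln\ell$.

\textit{The Gram matrix.} The matrix $D=bb^T-\diag(b)$ satisfies $\|D\|\le m$ and $\|\E D\|\le Cq^2$. It also satisfies $D^2=(m-2)D+(m-1)\diag(b)$. Equation~\eqref{freed} therefore gives
\begin{align}
\|B^TB-\diag(k)\|&\le C(Q+\lambda\sqrt{m\ln t}+m\lambda)\nonumber\\
&\le\min\{\zeta\lambda^2,\,Cm\lambda\ln t\}.\label{gram}
\end{align}
For $\|f\|\le1$ it follows that
\begin{equation}\label{Bf}
\|Bf\|^2\le\sum_i\bar k_if_i^2+2\zeta\lambda^2\le X\|f\|_3^2+2\zeta\lambda^2 .
\end{equation}
At a non-bulk time $\|Bv\|\ge0.15\lambda$, so $\sum_i\bar k_iv_i^2\ge\lambda^2/50$. This gives $X\theta^{2/3}\ge c\lambda^2$ at these times too. Cauchy-Schwarz gives
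\begin{equation*}
c\lambda^4\le\ip{\bar k}v\sum_i\bar k_iv_i^3\le C\lambda^3S\theta,
\end{equation*}
which is the second part of Eq.~\eqref{P}.

\textit{A sharp constant.} Split $v=f+g$ into parts with disjoint supports. Suppose that $\lambda_*$, $\|Bg\|$ and $\ip f{Af}$ are all $O(\eta\lambda)$. Then $\ip g{Ag}=O(\eta\lambda)$ as well. The identity
\begin{equation*}
\lambda\|f\|^2-\ip f{Af}=\ip f{Ag}=\lambda\|g\|^2-\ip g{Ag}
\end{equation*}
and the bound $\ip f{Ag}\le\|g\|\,\|Bf\|+O(\eta\lambda)$ then show that
\begin{equation}\label{split}
\|f\|^2=\tfrac12+O(\eta),\qquad\|Bf\|^2\ge(\tfrac12-C\eta)\lambda^2 .
\end{equation}

Take $\eta=(\lambda_*/\lambda)^{1/9}$. We claim that
\begin{equation}\label{sharp}
Z\le(1+C\eta)\,2X\theta^{2/3}.
\end{equation}
If $\eta$ is not small, this follows from $X\theta^{2/3}\ge c\lambda^2$. It is also clear if $X\theta^{2/3}>\lambda^2$. Otherwise put $\delta=L^{-1/3}$, and let $f$ keep the entries $v_i\ge\delta\theta$. Then $\|g\|_3^3\le\delta\theta$, so Eq.~\eqref{Bf} gives $\|Bg\|\le C\eta\lambda$.

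To bound $\ip f{Af}$, consider a link from $j$ to an older node $i$, both in the support of $f$. If $v_i\le\theta/\delta$, then $v_iv_j\le v_j^2/\delta^2$. Each node has at most $m$ older neighbors, so such links contribute at most $m/\delta^2=\delta\lambda$. The remaining links contribute at most $\lambda\sum_{v_i>\theta/\delta}v_i^2\le\delta\lambda$. Thus Eq.~\eqref{split} applies, and with Eqs.~\eqref{Z} and \eqref{Bf} it proves the claim.

Since $\Delta Z=2\theta^{2/3}\Delta X$, Eq.~\eqref{sharp} says that
\begin{equation*}
\frac{\Delta X}{X}\le(1+C\eta)\frac{\Delta Z}{Z}.
\end{equation*}
Here $\eta\le C(\lambda_*^2/Z)^{1/18}$ and $\Delta Z\le2$, so the errors are summable. The ratio $X/Z$ can therefore grow only by a constant factor:
\begin{equation}\label{X}
X\le CZ\theta_*^{-2/3}.
\end{equation}
Together with $X\theta^{2/3}\ge c\lambda^2$, this gives $\theta\ge c\theta_*$. The constants in the two conclusions do not depend on $c_0$ once $m$ is large, so the induction closes.

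\textit{Consequences.} We now have $\Lambda\le C\lambda^2/\theta_*$. Equations~\eqref{basic} and \eqref{kk} give
\begin{equation*}
\lambda S\le\|k(t_1)\|+2\Lambda+(m+C\ln t)S,
\end{equation*}
so $S\le C\lambda/\theta_*$. Then $m(t-t_1)=\sum q_sS_s\le C\lambda^3/\theta_*^2$, which means that
\begin{equation}\label{lower}
\lambda\ge ct^{1/3}/\ell .
\end{equation}
In the other direction $p_i\le Cm/\lambda\le Cm/\sqrt{k_i}$. A node whose degree has reached $(mN)^{2/3}$ thus gains at most $C(mN)^{2/3}$ further links by time $N$.

Let $N\ge m^3\ell^8$ and $\alpha=\ell^{3/2}/L$. Equation~\eqref{lower} gives $\alpha\le C(m^3/N)^{1/48}$. For $\delta\ge2\zeta$, Eqs.~\eqref{Z} and \eqref{X} show that the set $H_\delta=\{i:k_i\ge\delta\lambda^2\}$ has at most $Cm\ell^3/\delta^3$ members. Take $\delta=\sqrt\alpha$, and let $f$ be $v$ restricted to $H_\delta$. Then
\begin{equation*}
\ip f{Af}\le\sqrt{2m|H_\delta|}\le C\alpha^{1/4}\lambda,
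\end{equation*}
and Eq.~\eqref{gram} gives $\|Bg\|\le C\alpha^{1/4}\lambda$. Equations~\eqref{gram} and \eqref{split} now yield $\|f\|^2=\frac12+O(\alpha^{1/4})$ and
\begin{equation*}
\sum_{i\in H_\delta}(\lambda^2-k_i)v_i^2\le C\alpha^{1/4}\lambda^2 .
\end{equation*}
All terms in this sum are nonnegative, and (b) follows.

\subsection{Competition between hubs}\label{sec:comp}

From now on $F\lesssim G$ and $F=\tO(G)$ mean $|F|\le(m\ln t)^CG$. Choose $t_2$ to be a power of $m$ so large that each of the finitely many hidden factors is below $t^{1/1000}$ for $t\ge t_2$. We have shown that $\lambda$, $S$ and $1/q$ equal $t^{1/3}$ up to such factors. We also have $\theta\gtrsim1$ and $\|k\|\lesssim\lambda^2$. Let $B$ now be the whole lower triangle of $A$. By Eq.~\eqref{gram}, $\|B^TB-\diag(k)\|\lesssim\lambda$.

Write $A^2=BA+B^TB+(B^2)^T$. The row sums of $B$ and the entries of $B^2$ are at most $m$. Hence, if $\|f\|\lesssim1$ and $\|f\|_1\lesssim\lambda$,
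\begin{equation}\label{two}
(A^2f)_i=k_if_i+\tO(\lambda)\quad\text{for all }i.
\end{equation}
For $f=v$ this gives $v_i\lesssim\lambda/d_i$, where $d_i=\lambda^2-k_i$ is the \textit{deficit} of node $i$.

We say that a node \textit{drops out} at the first time $s\ge t_2$ at which $d_i(s)\ge\sqrt s$. Until then it is a \textit{contender}. Nodes born after $t_2$ drop out at birth. A node that drops out at time $s$ satisfies
\begin{equation}\label{out}
d_i(t)\ge\tfrac12d_i(s)+\tfrac12(\lambda_t^2-\lambda_s^2)\quad\text{for all }t\ge s.
\end{equation}
To see this, note that Eqs.~\eqref{incr} and \eqref{freed} give
\begin{equation*}
\lambda_t^2-\lambda_s^2\ge\sum_{s\le r<t}q_r\theta_r-C\ln t,\qquad q_r\theta_r\gtrsim r^{-1/3}.
\end{equation*}
If Eq.~\eqref{out} holds before $t$, then $d_i(r)\gtrsim\sqrt r$ and so $v_i(r)\le\theta_r/20$. The node then gains at most $\frac14(\lambda_t^2-\lambda_s^2)+C\ln t$ links, which proves Eq.~\eqref{out} at time $t$. Because $x\ge\theta$, the most central node is always a contender.

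Let $U$ be the set of contenders at a time $s\ge t_2$. By (b), $|U|\le Cm\ell^3$. For $t\ge s+s/m^2$ let $V$ be its complement. Equation~\eqref{out} shows that all deficits in $V$ are $\gtrsim\lambda^2$. We claim that
\begin{equation}\label{AV}
\lambda-\|A_{VV}\|\gtrsim\lambda .
\end{equation}
Write $A_{VV}=G+G^T$ with $G=B_{VV}$. Let $f$ be its top unit eigenvector, with eigenvalue $\mu$. Apply $G$ and $G^T$ to $\mu f=Gf+G^Tf$ and add the norms. Since $\|Gf\|+\|G^Tf\|\ge\mu$, this gives
\begin{equation*}
\mu(\mu-\|G\|)\le2\|B^2\|_F\le2m^2\sqrt t\lesssim\lambda^{3/2}.
\end{equation*}
As $\|G\|^2\le\max_Vk_i+\tO(\lambda)$, Eq.~\eqref{AV} follows.

Following Dey~\cite{Dey}, we eliminate the nodes of $V$. For $\lambda\le z\le2\lambda$ put
\begin{align*}
M(z)&=z[A_{UU}+A_{UV}(z-A_{VV})^{-1}A_{VU}]\\
&=zA_{UU}+\sum_{j\ge0}z^{-j}N_j,\quad N_j=A_{UV}A_{VV}^jA_{VU}.
\end{align*}
The matrix $M(\lambda)$ has top eigenvalue $\lambda^2$, with eigenvector $v_U$. For $h\in U$, let $\psi_h$ be the vector that equals the unit vector $\mathbf e_h$ on $U$ and solves $A\psi_h=z\psi_h$ on $V$. Then $\|\psi_h\|\lesssim1$ by Eq.~\eqref{AV}, and $z\|\psi_h\|_1\le z+\ip k{\psi_h}\lesssim\lambda^2$.

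The vector $(A-z)\psi_h$ is supported on $U$ and has norm $\tO(\lambda)$. So Eq.~\eqref{two} becomes $z(A\psi_h)_i=k_i\psi_h(i)+\tO(\lambda)$. Reading this on $U$ and on $V$, we find
\begin{equation}\label{M}
M(z)=\diag(k_U)+\tO(\lambda),\quad\max_{i\in V}\psi_h(i)\lesssim1/\lambda .
\end{equation}
All $N_j$ are nonnegative, and $(N_0)_{hh}\ge k_h-|U|$. Hence $\sum_{j\ge1}z^{-j}N_j=\tO(\lambda)$. By Eq.~\eqref{AV} the terms beyond $j=\tO(1)$ are negligible, so also $\|M'(z)\|\lesssim1$.

\textbf{Lemma 2.} \textit{If there are at least two contenders at time $s\ge t_2$, then except with probability $s^{-5}$ one of them drops out by time $s+3\lceil s/m^2\rceil$.}

The proof is in Appendix~\ref{app:B}. After at most $Cm\ell^3$ applications of the lemma, and therefore by time $2t_2$, exactly one contender $h$ remains. It remains forever.

\subsection{Growth of the super-hub}

For $t\ge t_3=4t_2$ we use Eq.~\eqref{M} with $U=\{h\}$ and $z=\lambda$. It gives $\lambda^2=k_h+\tO(\lambda)$, and $v_i\lesssim1/\lambda$ for $i\ne h$. Thus $p_i\lesssim t^{-2/3}$ for $i\neq h$, which gives the bound on the other degrees in (c).

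Let $a=A\mathbf e_h$. On $V$ we have $\psi_h-a/\lambda=(\lambda-A_{VV})^{-1}A_{VV}a/\lambda$, and $\|A_{VV}a\|^2=N_2\lesssim\lambda^3$. Hence
\begin{equation}
\big\|v-(\mathbf e_h+a/\lambda)/\sqrt2\big\|\lesssim\lambda^{-1/2},
\end{equation}
which gives the two halves in (c). For $t_3\le s\le t$ it also gives
\begin{equation}\label{overlap}
\ip{v(s)}{v(t)}=\tfrac12(1+\lambda_s/\lambda_t)+\tO(\lambda_s^{-1/2}).
\end{equation}

Write $\simeq$ for equality up to a factor $1+O(t^{-c})$, and let $t\ge t_3^8$. Times before $\sqrt t$ are negligible in the sums below. Equations~\eqref{s1} and \eqref{freed} give $\|k-\bar k\|\lesssim\sqrt t$, whereas $\Lambda\gtrsim t^{2/3}$. So $\lambda^2\simeq k_h\simeq\Lambda/\sqrt2$. By Eqs.~\eqref{basic} and \eqref{overlap},
\begin{equation*}
\lambda S\simeq\ip{\bar k}v\simeq\int_0^\Lambda\frac{1+\sqrt{w/\Lambda}}2\,dw=\frac56\Lambda .
\end{equation*}
Thus $S\simeq\frac56\,2^{1/4}\sqrt\Lambda$, and
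\begin{equation}
mt\simeq\sum q_sS_s\simeq\frac59\,2^{1/4}\Lambda^{3/2}\simeq\frac{10}9k_h^{3/2}.
\end{equation}
This proves (c) and completes the proof of the theorem.

\section{Concluding remarks}

For large $m$ the BA degree law and the dandelion are two stages of one growth process (Table~\ref{tab}). In the first stage the mean adjacency matrix is close to rank one, the centrality is proportional to the degree, and the two attachment rules agree. In the second the eigenvalue is set by the hubs. The change takes place at $N=m^{3+o(1)}$, which quantifies the delay noticed in Ref.~\cite{AEN}.

The theorem has three limitations. We have not estimated $m_0$, so it makes no claim about the small values of $m$ that were simulated. It locates the crossover only up to a power of $\ln m$, where the static criterion suggests $N\asymp m^3\ln^4m$. Finally, between $m^3\ell^8$ and $m^{K'}$ it proves localization but not uniqueness of the hub. We conjecture that (c) holds for every $K'>3$. The largest degree would then jump from $m^{2+o(1)}$ to $m^{8/3+o(1)}$ at the crossover.

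\begin{table*}
\caption{\label{tab}The three regimes of the theorem. The last column refers to $\sum_iv_i^2$.}
\begin{ruledtabular}
\begin{tabular}{lccc}
size & $k_{\max}$ & $k_{\max}/\lambda^2$ & centrality\\ \hline
$2m\le N\le m^3/\ln^Km$ & $\asymp\sqrt{mN}$ & $\to0$ & at most $C/m$ on each node\\
$N\ge m^3\ln^8m$ & from $cN^{2/3}/\ln^2m$ to $C(mN)^{2/3}$ & $\to1$ & half on at most $Cm\ln^3m$ hubs\\
$N\ge m^{K'}$ & $\simeq(9mN/10)^{2/3}$ & $\to1$ & half on one permanent hub\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\appendix

\section{Sampling without repetition}\label{app:A}

\textbf{Proof of Lemma 1}: Reveal the $m$ targets one at a time. Those already chosen have total probability at most $y$. The next target therefore equals $i$ with probability at most $\Pi(i)/(1-y)$. This gives the upper bounds in Eqs.~\eqref{s1} and \eqref{s2}.

The target set contains the first $m$ independent samples. So $p_i\ge1-[1-\Pi(i)]^m$, and
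\begin{equation*}
\E b_ib_j\ge m(m-1)\Pi(i)\Pi(j)[1-\Pi(i)-\Pi(j)]^{m-2}.
\end{equation*}
These give the lower bounds.

The ratios $p_i/v_i$ lie in an interval whose endpoints have ratio $(1-y)(1-y/2)$. Kantorovich's inequality with weights $v_i^2$ gives
\begin{equation*}
\frac{\|p\|^2}{\ip pv^2}\le1+\frac{y^2(3-y)^2}{8(1-y)(2-y)}\le1+2y^2,
\end{equation*}
and $\ip pv^2\le\E\beta^2$.

For the covariance, realize the targets as the $m$ smallest of independent exponential clocks with rates $\Pi(i)$. Let $j$ own the next smallest clock, so that $j=l$ with probability at most $\Pi(l)/(1-y)$. If resampling the clock of a target $i$ removes it, then $j$ replaces it. The Efron-Stein inequality~\cite{Steele} therefore gives
\begin{equation*}
\operatorname{Var}\ip bf\le\E\sum_ib_i(f_i-f_j)^2\le C\sum_ip_if_i^2 .
\end{equation*}

Finally, $\beta$ is a sum of $m$ terms in $[0,x]$. Each has conditional mean between $(1-x\beta)/S$ and $1/[(1-y)S]$. These means thus sum to a value between $q-y\beta$ and $q/(1-y)$. By Freedman's inequality, except with probability $m^{-20}$, $\beta$ differs from that sum by at most $C(\sqrt{xq\ell}+x\ell)\le q/\ell$. This gives the last statement.

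\section{Instability of a tie}\label{app:B}

We measure imbalance by the row sums of $M$, as Dey~\cite{Dey} does for trees. His argument excludes a tie that lasts forever. We need a bound on its duration, and obtain one by showing that noise starts an exponential escape, in the spirit of Ref.~\cite{Pemantle}.

\textbf{Proof of Lemma 2}: Put $n=s^{1/3}$. Divide the time interval into three periods of $\lceil s/m^2\rceil\gtrsim n^3$ steps, and suppose that no member of $U$ drops out. In the second and third periods the estimates of Sec.~\ref{sec:comp} apply. Write $M=M(\lambda)$. All deficits in $U$ are $\lesssim n^{3/2}$, so Eq.~\eqref{M} gives $\|\lambda^2-M\|\lesssim n^{3/2}$.

\textit{The change of $M$.} At fixed $z$, eliminating the new node adds to $M(z)$ the matrix
\begin{equation*}
\frac{z\,gg^T}{z-\ip{b_V}{(z-A_{VV})^{-1}b_V}},\quad g_h=\ip{\psi_h}b=b_h+\tO(1/n).
\end{equation*}
The scalar prefactor is $1+\tO(n^{-2})$. Take $z=\lambda+\Delta\lambda$, and use $\|M'\|\lesssim1$ together with $2\lambda\Delta\lambda\le\|\Delta M\|$. This gives $\Delta\lambda\lesssim\|g\|^2/n$. The new node hits $U$ with probability $\tO(1/n)$, and hits it twice with probability $\tO(n^{-2})$. Therefore
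\begin{equation}\label{dM}
\Delta M=\diag(b_U)+\Xi,\quad\|\Xi\|\lesssim1,\quad\E\|\Xi\|\lesssim n^{-2}.
\end{equation}

\textit{An increasing quantity.} Let $\phi$ be the uniform unit vector on $U$, and put
\begin{equation*}
\hat v=\frac{v_U}{\|v_U\|},\quad\nu=\|\hat v-\phi\|,\quad\mathcal E=\ip\phi{(\lambda^2-M)\phi}.
\end{equation*}
The matrix $\lambda^2-M$ is positive semidefinite and annihilates $\hat v$. Hence
\begin{equation}\label{En}
0\le\mathcal E\lesssim n^{3/2}\nu^2,\qquad\|(\lambda^2-M)\phi\|^2\lesssim n^{3/2}\mathcal E .
\end{equation}
By the Rayleigh principle, $\Delta\mathcal E$ is at least
\begin{align*}
Y&=\ip{\hat v}{\Delta M\hat v}-\ip\phi{\Delta M\phi}\\
&=\sum_hb_h(\hat v_h^2-\phi_h^2)+O(\nu\|\Xi\|).
\end{align*}
Here $p_h=q\|v_U\|\hat v_h+\tO(n^{-2})$, with $\|v_U\|\ge x\gtrsim1$. Moreover,
\begin{equation*}
\sum_h\hat v_h(\hat v_h^2-\phi_h^2)=\sum_h(\hat v_h-\phi_h)^2(\hat v_h+\phi_h)\ge\frac{\nu^2}{\sqrt{|U|}}.
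\end{equation*}
So $\E Y\ge2a\nu^2/n-\tO(n^{-3})$ for some $a\gtrsim1$. Also $|Y|\lesssim1$ and $\E Y^2\lesssim\nu^2/n$. Let $I$ be the sum of $\nu^2/n$ over the steps from $r$ to $t$. There are at most $n^3$ such steps, and Eq.~\eqref{freed} gives
\begin{equation}\label{grow}
\mathcal E_t\ge\mathcal E_r+aI-\tO(1).
\end{equation}

Suppose $\mathcal E\ge n^{0.1}$ at some time in the second period. By Eqs.~\eqref{En} and \eqref{grow}, it then doubles every $\tO(n^{5/2})$ steps. The third period is long enough for this to contradict $\mathcal E\lesssim n^{3/2}$. Hence $\mathcal E<n^{0.1}$ throughout the second period. It follows that $I\lesssim n^{0.1}$ over that period. By Eq.~\eqref{En}, the row sums of $M$ differ by only $\tO(n^{0.8})$ during it.

\textit{The noise.} Cut the second period into $\gtrsim n^{0.3}$ blocks of $\lceil n^{2.7}\rceil$ steps. One of them has $I\lesssim n^{-0.2}$. Let $h,h'$ be the two oldest members of $U$. In that block $\sum\|\Xi\|\lesssim n^{0.7}$, and Cauchy-Schwarz gives
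\begin{equation*}
\sum|p_h-p_{h'}|\lesssim\sqrt{n^{1.7}I}+n^{0.7}\lesssim n^{0.75}.
\end{equation*}
Compare the row sums of $h$ and $h'$ using Eq.~\eqref{dM}. The martingale $\sum(b_h-b_{h'}-p_h+p_{h'})$, started at the beginning of the block, must stay in $[-n^{0.82},n^{0.82}]$.

On the other hand, $\sum\nu^2\lesssim n^{0.8}$ in the block. So $p_h\gtrsim1/n$ at all but $\tO(n^{0.8})$ of its steps, and the conditional variances of the martingale sum to at least $n^{1.68}$.

Consider any martingale with steps bounded by $2$ that starts in $[-r,r]$. By optional stopping, it accumulates an expected variance of at most $(r+2)^2$ before leaving this interval. Apply Markov's inequality repeatedly, with $r=n^{0.82}$. The behavior found above then has probability at most $\exp(-cn^{0.04})$ in any given block. A union bound over the blocks completes the proof.

\end{document}
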